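# Two Horizons and One Axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The near-horizon geometry (NHG) of a degenerate Killing horizon with compact sections has Killing vectors that were never assumed of the parent spacetime: a dilation, a special conformal generator and, if the horizon rotates, an axial vector $K$. I determine which of them belong to the parent. In every dimension $d\ge4$, with any cosmological constant and any number of Maxwell and neutral scalar fields, $K$ preserves all transverse derivatives of all the fields at the horizon. It is therefore an exact symmetry of every analytic solution. This was previously known for four-dimensional Ricci-flat metrics. If the NHG has a dS$_2$ or AdS$_2$ factor, the other two generators never come from the parent, unless the parent is its own NHG. The cross-section used in the proofs also removes the diophantine condition from the Hollands–Ishibashi rigidity theorem for extremal vacuum black holes.

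## 1. Introduction

Much of what is understood about the entropy of extremal black holes has been learned from the near-horizon geometry (NHG) [1, 2]. The NHG is useful because of its symmetry, but this is also a reason for caution. A limit of spacetimes can have more Killing vectors than the spacetimes that approach it [3]. A charge or temperature defined in the NHG therefore need not refer to any symmetry of the black hole.

Stotyn [4] examined this point for Schwarzschild de Sitter (SdS). He identified the Nariai spacetime, which arises in the Ginsparg–Perry limit [5], with the NHG of extremal SdS. He then showed that the Killing vector generating its two horizons is not a Killing vector of the extremal spacetime. This raises the general question of which symmetries of an NHG come from the bulk.

The symmetries of the NHG itself are now well understood. An $SO(2,1)$ enhancement was first derived assuming rotational symmetry [6]. Dunajski and Lucietti [7] then proved that a rotating vacuum horizon carries a Killing vector $K$ without any such assumption. Colling [8] extended both conclusions to all matter obeying the null energy condition. These theorems are intrinsic to the horizon and do not say whether $K$ survives away from it.

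Less is known about the bulk. Li and Lucietti [9] studied the first transverse derivative of the metric. Huang, Li and Zhu [10] recently proved that $K$ extends to all orders for four-dimensional Ricci-flat metrics, by an induction on the order and a weighted energy estimate on the horizon sphere. Zhou [11] classified the smooth vacuum spacetimes near a rotating Nariai horizon in a range of small rotation, and these are axisymmetric. In higher dimensions, Hollands and Ishibashi [12] obtained axisymmetry from a stationary Killing vector that is not null on the horizon. They needed a diophantine condition on the angular velocities, and left open whether it is necessary.

In this paper I show that $K$ extends to all orders in every dimension, with a cosmological constant and matter (Theorem 1). The induction is of the same kind as in [10]. The new ingredient is a flux identity in which all dependence on the curvature of the horizon drops out. I then prove the general form of Stotyn's observation (Theorem 2) and remove the diophantine condition (Theorem 3).

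Section 2 reviews the two limits and selects a cross-section of the horizon. Section 3 derives the flux identity, and section 4 uses it to map Killing vectors between the NHG and the bulk. Section 5 treats stationary black holes, and section 6 discusses the consequences and limitations.

## 2. The Near-Horizon and Coinciding-Horizon Limits

Consider, in $d\ge4$ dimensions, the Lagrangian
$$L=\sqrt{-g}\,\big[R-2G(\nabla_\mu\phi,\nabla^\mu\phi)-V-N(\mathcal F_{\mu\nu},\mathcal F^{\mu\nu})\big].\tag{2.1}$$
Here $\phi$ is a list of real scalars and $\mathcal F$ is a list of closed two-forms. The symmetric bilinear forms $G(\phi)$ and $N(\phi)$ are positive definite. The potential $V(\phi)$ is arbitrary and includes the cosmological constant. The Einstein equation is
$$R_{\mu\nu}=2G(\partial_\mu\phi,\partial_\nu\phi)+2N(\mathcal F_{\mu\alpha},\mathcal F_\nu{}^\alpha)+\frac{g_{\mu\nu}}{d-2}\big[V-N(\mathcal F_{\alpha\beta},\mathcal F^{\alpha\beta})\big].\tag{2.2}$$

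Let $\mathcal H$ be a degenerate Killing horizon of a complete Killing vector $\xi$ that preserves the matter fields. Assume that it has a compact connected cross-section $\Sigma$ without boundary. All fields are smooth. In Gaussian null coordinates, $\xi=\partial_v$, the horizon is at $r=0$, and
$$g=2\,dv\,\big(dr+r\,h_i(r,x)\,dx^i+\tfrac12r^2F(r,x)\,dv\big)+\gamma_{ij}(r,x)\,dx^idx^j.\tag{2.3}$$
From now on $h$ denotes the value at $r=0$. I write $\gamma_0$ for the metric on $\Sigma$ and $D$ for its connection. A dot denotes contraction with $\gamma_0$, and $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.

There is a positive function $\Gamma$ on $\Sigma$, unique up to scale, for which
$$K_i=\Gamma h_i+\partial_i\Gamma\tag{2.4}$$
is divergence-free [7]. The vector $K$ vanishes identically if and only if $h$ is exact. Setting $r=\Gamma\rho$ gives, on a collar $U=\{|\rho|<\delta\}$,
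$$g=\Gamma\,(2\,dv\,d\rho+f\,dv^2)+\gamma_{ij}(dx^i+B^idv)(dx^j+B^jdv),\tag{2.5}$$
where $B=\rho K+O(\rho^2)$, $f=A\rho^2+O(\rho^3)$ and $A=\Gamma F|_{r=0}-|K|^2/\Gamma$. With $e=\partial_v-B$,
$$g^{-1}=\Gamma^{-1}(2\,e\odot\partial_\rho-f\,\partial_\rho\otimes\partial_\rho)+\gamma^{ij}\partial_i\otimes\partial_j,\qquad\sqrt{-g}=\Gamma\sqrt\gamma.\tag{2.6}$$

Since $R_{vv}=0$ on $\mathcal H$, Eq. (2.2) gives $\mathcal F_{vi}=0$ there. Hence
$$\mathcal F=M+d\alpha,\qquad\alpha=\int_0^\rho\iota_{\partial_\rho}\mathcal F\,d\rho,$$
where $M$ is the pull-back of $\mathcal F$ to $\Sigma$. The one-form $\alpha$ is globally defined and independent of $v$. It has $\alpha_\rho=0$ and vanishes at $\rho=0$.

The NHG is the limit as $\epsilon\to0$ of the pull-back by $\Phi_\epsilon(v,\rho,x)=(v/\epsilon,\epsilon\rho,x)$:
$$\begin{gathered}\bar g=\Gamma\,(2\,dv\,d\rho+A\rho^2dv^2)+(\gamma_0)_{ij}(dx^i+\rho K^idv)(dx^j+\rho K^jdv),\\ \bar\phi=\phi_0(x),\qquad\bar{\mathcal F}=M+d(\rho E\,dv),\end{gathered}\tag{2.7}$$
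with $E=\mathcal F_{\rho v}|_{\rho=0}$.

The theory (2.1) obeys the null energy condition, so I can use the following results of Colling (Theorem 1 of [8], its proof, and section 4.1 there):

* $\mathcal L_K\gamma_0=0$ and $K\Gamma=0$;
* $A$ is constant;
* the stress tensor of the NHG satisfies $T(\ell,\ell)=0$ for the null vector $\ell=e-\frac12f\partial_\rho$.

For (2.1), $T(\ell,\ell)$ is a sum of squares of $\ell\bar\phi$ and $\bar{\mathcal F}(\ell,\partial_i)$. The last statement therefore gives
$$K\phi_0=0,\qquad dE+\iota_KM=0.\tag{2.8}$$
It follows that $KE=0$ and $\mathcal L_KM=0$, so $K$ preserves all of (2.7). The metric $\bar g$ has the Killing vectors
$$\xi,\qquad K,\qquad Y=v\partial_v-\rho\partial_\rho,\qquad Z=\partial_\rho+A\big(\tfrac12v^2\partial_v-v\rho\,\partial_\rho\big)-vK.\tag{2.9}$$
Its two-dimensional factor is dS$_2$ for $A>0$ and AdS$_2$ for $A<0$.

The coinciding-horizon limit [5, 13] leads to the same geometry. Take a family of metrics (2.3), with an extra term $-2\kappa r\,dv^2$, whose coefficients converge smoothly to the extremal ones as $\kappa\to0$. Substituting $r=\kappa\Gamma\varrho$ and $v=t/\kappa$ gives the limit
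$$\Gamma\big[2\,dt\,d\varrho+(A\varrho^2-2\varrho)\,dt^2\big]+(\gamma_0)_{ij}(dx^i+\varrho K^idt)(dx^j+\varrho K^jdt).\tag{2.10}$$
This is the region $v>0$ of (2.7) in the coordinates $v=e^t$, $\rho=\varrho e^{-t}$, and $\partial_t=Y$. For $A\ne0$ it has horizons at $\varrho=0$ and $\varrho=2/A$, generated by $Y$ and $Y-2K/A$. In SdS, $K=0$ and the two generators coincide.

It remains to choose $\Sigma$. The horizon is totally geodesic, so it has an induced connection. With $\chi=\frac12\partial_r\gamma|_{r=0}$, the Hessians of $v$ and of a function $q(x)$ on $\mathcal H$ are
$$\operatorname{Hess}v=\chi+dv\odot h,\qquad\operatorname{Hess}q=DDq.\tag{2.11}$$
Moving the section to $v=q(x)$ therefore replaces $\chi$ by $\chi-DDq+h\odot dq$, as in [9]. The trace of $\chi$ changes by $-\mathcal Dq$, where
$$\mathcal Dq=\Delta q-h\cdot dq=\Gamma^{-1}D^i(\Gamma D_iq-qK_i).$$
By the maximum principle, the kernel of $\mathcal D$ consists of the constants. Its index is zero, so its range consists of the functions whose integral against $\Gamma$ vanishes. We can thus solve
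$$\mathcal Dq=\operatorname{tr}\chi-c_0/\Gamma\tag{2.12}$$
for exactly one constant $c_0$. On the new section,
$$\Gamma\operatorname{tr}\chi=c_0.\tag{2.13}$$
I call this the *preferred section*. It is unique up to the flow of $\xi$, and it is analytic if the data are. It is used throughout sections 3 and 4.

## 3. Perturbations of the Limit Spacetime

Fix an integer $n\ge1$. By a *mode of weight $n$* I mean a solution $P$ of the field equations linearised about (2.7) that has the form
$$\begin{gathered}\delta\gamma=\rho^ny,\qquad\delta B=\rho^{n+1}b,\qquad\delta f=\rho^{n+2}w,\qquad\delta\phi=\rho^nu,\\ \delta\alpha=\rho^na_i\,dx^i+\rho^{n+1}(\psi+K\cdot a)\,dv.\end{gathered}\tag{3.1}$$
The coefficients $y,b,w,u,a,\psi$ are tensors on $\Sigma$, and $\Gamma$ and $M$ are held fixed. In this section $G$ and $N$ are evaluated at $\phi_0$ unless they are being varied.

I first show that $y,a,u$ determine the mode. With a prime for $\partial_\rho$, two Ricci components of (2.5) are
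$$R_{\rho\rho}=-\tfrac12(\gamma^{ij}\gamma'_{ij})'-\tfrac14|\gamma'|^2,\tag{3.2}$$
$$R_{\rho i}=\frac{\big[\sqrt\gamma\,(\gamma_{ij}B'^j+\partial_i\Gamma)\big]'}{2\Gamma\sqrt\gamma}+\tfrac12D^j\gamma'_{ij}-\tfrac12\partial_i(\gamma^{jk}\gamma'_{jk}).\tag{3.3}$$
In these exact formulas $D$ is the connection of $\gamma(\rho)$. With $\mathcal E=\mathcal F(\partial_\rho,e)$, the $v$-component of the Maxwell equation is
$$\Gamma^{-1}(\sqrt\gamma\,N\mathcal E)'+\sqrt\gamma\,D^i(N\mathcal F_{\rho i})=0.\tag{3.4}$$

The source of $R_{\rho\rho}$ is quadratic in $\phi'$ and $\mathcal F_{\rho i}$, which vanish on the NHG. Thus (3.2) gives
$$n(n-1)\operatorname{tr}y=0.\tag{3.5}$$
For the rest of this section assume $\operatorname{tr}y=0$, which is a restriction only for $n=1$. Define
$$\begin{aligned}p_i&=y_{ij}K^j+(n+1)b_i,\\ \eta&=N\big[(n+1)\psi+K\cdot a\big]+(u^I\partial_IN)E,\\ J_i&=\Gamma^{-1}N(E,a_i)-N(M_{ij},a^j)-G(\partial_i\phi_0,u).\end{aligned}$$
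Then $\delta(\gamma_{ij}B'^j)=\rho^np_i$ and $\delta(N\mathcal E)=\rho^n\eta$. The variation of the $\rho i$-component of the right side of (2.2) is $-2n\rho^{n-1}J_i$. Eqs. (3.3) and (3.4) become
$$D^jy_{ij}+p_i/\Gamma+4J_i=0,\qquad D^i(Na_i)+\eta/\Gamma=0.\tag{3.6}$$

If $y=a=u=0$, these equations force $b=\psi=0$. The only remaining perturbation is $\delta f$. It does not enter the $v\rho$-component of the right side of (2.2), while $\delta R_{v\rho}=\frac12\delta f''$. Hence $w=0$ too. It follows that
$$\langle\!\langle P_1,P_2\rangle\!\rangle=\int_\Sigma\big[y_1\cdot y_2+8N(a_1,a_2)+8G(u_1,u_2)\big]\tag{3.7}$$
is a positive definite inner product on trace-free modes of weight $n$. Because $K$ preserves the background, $\mathcal L_K$ maps such modes to such modes and is antisymmetric for (3.7).

Next I compute the symplectic flux of two of these modes. Denote the Christoffel symbols by $C^\mu_{\alpha\beta}$. The boundary term in the variation of (2.1) is
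$$\theta^\mu=\sqrt{-g}\,\big[g^{\alpha\beta}\delta C^\mu_{\alpha\beta}-g^{\mu\alpha}\delta C^\beta_{\alpha\beta}-4N(\mathcal F^{\mu\nu},\delta\alpha_\nu)-4G(\nabla^\mu\phi,\delta\phi)\big].$$
For any two linearised solutions, the current $\omega^\mu=\delta_1\theta^\mu(\delta_2)-\delta_2\theta^\mu(\delta_1)$ satisfies $\partial_\mu\omega^\mu=0$ [14]. Here it is independent of $v$, so
$$\partial_\rho\int_\Sigma\omega^\rho\,d^{d-2}x=0.\tag{3.8}$$

Since $y$ is trace-free, $\delta\sqrt{-g}$ and $\delta C^\beta_{\alpha\beta}$ vanish. By (2.6), only the $\rho\rho$, $\rho i$ and $ij$ components of $g^{-1}$ vary, with $\delta g^{\rho i}=-\rho^{n+1}b^i/\Gamma$ and $\delta g^{ij}=-\rho^ny^{ij}$. The Christoffel symbols that multiply them are
$$C^\rho_{\rho\rho}=0,\qquad C^\rho_{\rho i}=\frac{\gamma_{ij}B'^j+\partial_i\Gamma}{2\Gamma},\qquad C^\rho_{ij}=\frac{(\mathcal L_B\gamma+f\gamma')_{ij}}{2\Gamma}.$$
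Their nonzero variations are
$$\delta C^\rho_{\rho i}=\frac{\rho^np_i}{2\Gamma},\qquad\delta C^\rho_{ij}=\frac{\rho^{n+1}}{2\Gamma}\big(2D_{(i}b_{j)}+\mathcal L_Ky_{ij}+nAy_{ij}\big).$$

For the matter terms put $k=e-f\partial_\rho$. Then (2.6) gives
$$\sqrt{-g}\,\nabla^\rho\phi=\sqrt\gamma\,k\phi,\qquad\sqrt{-g}\,\mathcal F^{\rho\nu}\delta\alpha_\nu=\sqrt\gamma\,\Big[-\frac{\mathcal E}{\Gamma}(\delta\alpha_v-B^i\delta\alpha_i)+\gamma^{ij}\mathcal F(k,\partial_i)\,\delta\alpha_j\Big].$$
By (2.8), both $k\phi$ and $\mathcal F(k,\partial_i)$ vanish on the NHG. Their variations are
$$\begin{aligned}\delta(k\phi)&=-\rho^{n+1}(b\cdot d\phi_0+Ku+nAu),\\ \delta\big[\mathcal F(k,\partial_i)\big]&=-\rho^{n+1}(d\psi+\mathcal L_Ka+\iota_bM+nAa)_i.\end{aligned}$$
Collecting terms gives $\omega^\rho=-\sqrt{\gamma_0}\,\rho^{2n+1}(S_{12}-S_{21})$, where
$$\begin{aligned}S_{12}={}&\;b_1\cdot p_2/\Gamma+4\,b_1\cdot J_2+y_1^{ij}D_ib_{2j}\\&-4\,\eta_1\psi_2/\Gamma-4N(a_2,d\psi_1)\\&+nA\big[\tfrac12y_1\cdot y_2-4N(a_1,a_2)-4G(u_1,u_2)\big]\\&+\tfrac12\,y_1\cdot\mathcal L_Ky_2-4N(a_2,\mathcal L_Ka_1)-4G(u_2,Ku_1).\end{aligned}\tag{3.9}$$

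Now integrate over $\Sigma$. After an integration by parts and use of (3.6), the first two lines become the integrals of
$$b_1\cdot(p_2/\Gamma+4J_2)+b_2\cdot(p_1/\Gamma+4J_1)\qquad\text{and}\qquad-4(\eta_1\psi_2+\eta_2\psi_1)/\Gamma.$$
Both are symmetric under $1\leftrightarrow2$, as is the third line, so all three cancel in $S_{12}-S_{21}$. The fourth line integrates to $\frac12\langle\!\langle P_1,\mathcal L_KP_2\rangle\!\rangle$, which is antisymmetric. The flux identity is therefore
$$\int_\Sigma\omega^\rho\,d^{d-2}x=-\rho^{2n+1}\,\langle\!\langle P_1,\mathcal L_KP_2\rangle\!\rangle.\tag{3.10}$$
By (3.8) the left side does not depend on $\rho$, so both sides vanish. Choosing $P_1=\mathcal L_KP_2$ proves the following.

**Lemma.** *Every trace-free mode $P$ of weight $n\ge1$ satisfies $\mathcal L_KP=0$.*

Durkee and Reall [15] observed that, for NHGs with a prescribed rotational symmetry, perturbations carrying angular momentum behave as charged fields on AdS$_2$. In that language, (3.10) says that a charged mode with a real power of $\rho$ would carry a flux that is not conserved.

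The Lemma also holds in $d=5$ when a Chern–Simons term is added, as in supergravity. Eq. (2.2) and section 2 are then unchanged. With $\Pi^{\mu\nu}=\sqrt{-g}\,N\mathcal F^{\mu\nu}$, the linearised Maxwell equation is
$$\partial_\mu(\delta\Pi^{\mu\nu}+\Xi^{\mu\nu})=0,\qquad\Xi_I^{\mu\nu}=c_{IJL}\,\varepsilon^{\mu\nu\lambda\sigma\tau}\mathcal F^J_{\lambda\sigma}\delta\alpha^L_\tau,$$
with $c_{IJL}$ constant and totally symmetric. The conserved current is obtained by replacing $\delta\Pi$ with $\delta\Pi+\frac12\Xi$.

On the NHG, $\Xi^{iv}=0$. Define $\zeta$, which is linear in $a$, by $\Xi^{\rho v}=-\sqrt{\gamma_0}\,\rho^n\zeta/\Gamma$. Then (2.8) gives
$$\Xi_1^{\rho\nu}\delta_2\alpha_\nu=-\sqrt{\gamma_0}\,\rho^{2n+1}(\zeta_1\psi_2-\zeta_2\psi_1)/\Gamma.$$
So $\eta$ is replaced by $\eta+\zeta$ in (3.6) and, up to a symmetric term, in (3.9). The rest of the argument is the same.

## 4. Mapping of Killing Vectors

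Extend $K$ to the collar as $K^i(x)\partial_i$ in the coordinates (2.5). Its flow preserves $\Gamma$, $M$ and the form of the metric. Write $\Psi=(\gamma,B,f,\phi,\alpha)$ for the bulk solution. The rescaled solutions $\Psi_\epsilon=\Phi_\epsilon^*\Psi$ are smooth in $\epsilon$ down to $\epsilon=0$, with Taylor series
$$\Psi_\epsilon\sim\bar\Psi+\sum_{n\ge1}\epsilon^n\Psi_n.$$
Each $\Psi_n$ has the form (3.1), and together they contain every transverse derivative of the fields at $\mathcal H$.

We know that $\mathcal L_K\bar\Psi=0$. Suppose that $\mathcal L_K\Psi_j=0$ for all $j<n$. By diffeomorphism invariance, $\epsilon^{-n}\mathcal L_K\Psi_\epsilon$ solves the equations linearised about $\Psi_\epsilon$. As $\epsilon\to0$, it converges with all derivatives on compact sets to $P=\mathcal L_K\Psi_n$. Hence $P$ is a mode of weight $n$.

For $n\ge2$ this mode is trace-free by (3.5). For $n=1$ its trace is $K(2\Gamma\operatorname{tr}\chi)$, which vanishes by (2.13). The Lemma gives $\mathcal L_KP=0$. The form (3.7) is defined, and $\mathcal L_K$ is antisymmetric, on all fields of the form (3.1), so
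$$\langle\!\langle P,P\rangle\!\rangle=-\langle\!\langle\Psi_n,\mathcal L_KP\rangle\!\rangle=0.$$
Thus $P=0$, which closes the induction.

**Theorem 1.** *Let a smooth solution of (2.1) in $d\ge4$ dimensions contain a degenerate Killing horizon as in section 2. In the coordinates based on the preferred section, $\mathcal L_Kg$, $K\phi$ and $\mathcal L_K\mathcal F$ vanish to infinite order on $\mathcal H$. If the solution and the horizon are analytic, then $K$ is a Killing vector on the collar, commutes with $\xi$ and preserves the matter fields. The same holds in $d=5$ with a Chern–Simons term.*

When $h$ is not exact, the closure of the flow of $K$ in the compact group $\operatorname{Isom}(\Sigma,\gamma_0)$ is a torus $\mathbb T$ of positive dimension. An analytic solution is then invariant under $\mathbb T$, and so is axisymmetric near the horizon.

For vacuum horizons of Nariai type, analyticity can be dropped by using the continuation theorem of Zhou [11, section 3]. It concerns two smooth Einstein metrics of the form (2.3), with compact connected $\Sigma$ and the same Einstein constant. It states that they agree on a smaller collar if they agree to infinite order at $r=0$ and $F|_{r=0}>|h+d\sigma|^2$ for some function $\sigma$ on $\Sigma$.

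For $\sigma=\log\Gamma$ this inequality is exactly $A>0$. Apply the theorem to $g$ and its pull-back by an element of $\mathbb T$ whose powers are dense. The two metrics have the same Taylor series by Theorem 1, so they agree on a collar $|\rho|<\delta'$. That collar is $\mathbb T$-invariant, and the following is a consequence.

**Corollary.** *For a smooth Einstein metric with $A>0$, $K$ is an exact Killing vector near $\mathcal H$.*

I now turn to $Y$ and $Z$. Let $X$ be any Killing vector of $g$ on $U$ that is tangent to $\mathcal H$. It preserves the degenerate metric of $\mathcal H$, so there $X=X^v\partial_v+W$ with $W(x)$ a Killing vector of $\gamma_0$. It also preserves the induced connection, so
$$\mathcal L_X\operatorname{Hess}v=\operatorname{Hess}X^v.$$
By (2.11), the $vv$-component of this equation gives $X^v=c(x)v+\beta(x)$. The full equation then reads
$$\mathcal L_W\chi+(v\,dc+d\beta)\odot h+dv\odot\mathcal L_Wh=c\chi+2\,dv\odot dc+v\,DDc+DD\beta.\tag{4.1}$$

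The trace of the part linear in $v$ is $\mathcal Dc=0$, so $c$ is constant. The terms containing $dv$ then give $\mathcal L_Wh=0$. By the uniqueness of $\Gamma$, the function $W\Gamma$ is a constant multiple of $\Gamma$, and integration shows that it vanishes. In particular, $[W,K]=0$.

By (2.13), the trace of the remaining terms is $\mathcal D\beta=-c\,c_0/\Gamma$. Integrating against $\Gamma$ gives $c\,c_0=0$, so $\beta$ is constant too.

The flow of $X$ thus permutes the sections $v=\text{const}$ and rescales $\xi$ by a constant. It must therefore permute the transverse null geodesics that define the coordinates, and rescale their affine parameter inversely. Hence, throughout $U$,
$$X=\beta\xi+cY+W.\tag{4.2}$$

Suppose that $c\ne0$, and let $R_\tau$ be the flow of $W/c$. For $\tau>0$ the flow of the Killing vector $Y+W/c$ maps $U$ into itself, and its invariance condition is
$$\Phi^*_{e^{-\tau}}g=R_{-\tau}^*g.$$
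Since $\operatorname{Isom}(\Sigma,\gamma_0)$ is compact, there is a sequence $\tau_j\to\infty$ along which $R_{-\tau_j}$ tends to the identity. The left side tends to $\bar g$ and the right side to $g$. So $c\ne0$ forces $g=\bar g$ on $U$.

Finally, assume $g\ne\bar g$, and let $X$ be an arbitrary Killing vector on $U$. Put $z=X^\rho|_{\mathcal H}$. The $vv$-component of the Killing equation on $\mathcal H$ gives $\partial_vz=0$. Thus $[\xi,X]$ is tangent to $\mathcal H$ and equals $\beta\xi+W$ by the preceding argument. It follows that
$$X=v(\beta\xi+W)+X_0,$$
with $X_0$ independent of $v$.

The $vi$-component of the Killing equation on $\mathcal H$ is now
$$W_i+zK_i+\Gamma\partial_iz=0.$$
Its divergence is $D^i(\Gamma D_iz)+K\cdot dz=0$. By the maximum principle $z$ is constant, and so $W=-zK$. The term linear in $\rho$ in the $vv$-component is
$$0=2z(\Gamma A+|K|^2)+2W\cdot K=2z\Gamma A.$$
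If $A\ne0$, then $z=0$ and $X$ is tangent to the horizon.

**Theorem 2.** *Consider a smooth solution as in Theorem 1 whose metric on $U$ differs from its NHG. Every Killing vector on $U$ tangent to $\mathcal H$ has the form $\beta\xi+W$, with $\beta$ constant and $W$ a Killing vector of $\Sigma$ that commutes with $K$. If $A\ne0$, there are no other Killing vectors on $U$.*

Since $\Phi_\epsilon^*(\beta\xi+W)=\epsilon\beta\xi+W$, any limit of bulk Killing vectors has this same form when $A\ne0$. Together, the two theorems settle the fate of all four generators (2.9).

> For an analytic solution with $A\neq0$ that is not its own NHG, a linear combination of $\xi,K,Y,Z$ is a limit of Killing vectors of that solution if and only if it is a combination of $\xi$ and $K$.

Extremal SdS has $K=0$, $A>0$ and $c_0\ne0$, so $g\ne\bar g$, and this recovers the result of [4]. With rotation a new feature appears. Neither horizon generator of (2.10) comes from the extremal bulk, but their difference $2K/A$ does.

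## 5. Stationary Black Holes

So far the horizon was assumed to be Killing. Consider instead the setting of [12, section 2]: an analytic, asymptotically flat vacuum black hole with a stationary Killing vector $T$. A component $\mathcal H\cong\mathbb R\times\Sigma$ of its event horizon has compact sections transverse to $T$, and its mean surface gravity vanishes.

I use three facts established there without any diophantine condition.

1. The horizon is totally geodesic and has an analytic, $T$-invariant, affinely parametrised generator $\partial_v$. In coordinates constant along the generators,
$$T=\beta(x)\,\partial_v+s,$$
where $s$ is a Killing vector of $\gamma_0$. The generator can be normalised so that $\beta$ has average $1$ over the torus $\mathbb T_s$, the closure of the flow of $s$.

2. On $\mathcal H$ the Einstein equations give $\partial_vh=0$ and $\partial_v\chi=\Theta$, where
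$$2\Theta_{ij}=R_{ij}(\gamma_0)-\tfrac12h_ih_j+D_{(i}h_{j)}.$$

3. Suppose that the equation
$$s(q)=\beta-1\tag{5.1}$$
has an analytic solution. Then, in Gaussian null coordinates based on the section $v=q$, the vector $\partial_v$ is Killing near $\mathcal H$ and commutes with $T$.

Eq. (5.1) is Eq. (22) of [12], where it is solved by Fourier series on $\mathbb T_s$. The small divisors in that series are the only source of the diophantine condition. I show that the preferred section solves it directly.

Eq. (2.11) remains valid here, with $\chi$ depending on $v$. Since $T$ preserves the induced connection and $Tv=\beta$, we have $\mathcal L_T\operatorname{Hess}v=DD\beta$. Its components at $v=0$ are
$$\mathcal L_sh=0,\qquad\beta\,\Theta+\mathcal L_s\chi=DD\beta-h\odot d\beta.\tag{5.2}$$
The first equation shows that $\mathbb T_s$ preserves $h$, and hence $\Theta$, $\Gamma$ and $\mathcal D$.

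Average the second equation over $\mathbb T_s$. The term $\mathcal L_s\chi$ averages to zero and $\beta$ averages to $1$, so $\Theta=0$. The trace of the second equation is then
$$s(\operatorname{tr}\chi)=\mathcal D\beta.$$
Let $q$ solve (2.12), which requires no field equations. It is analytic by elliptic regularity. Applying $s$ to (2.12) gives
$$\mathcal D\big(s(q)\big)=s(\operatorname{tr}\chi)=\mathcal D\beta.$$
Hence $\beta-s(q)$ is constant, and averaging shows that the constant is $1$. This is (5.1).

If $s\ne0$, then $T-\partial_v$ is a Killing vector near $\mathcal H$ whose flow has a torus as its closure. If $s=0$, then $\mathcal H$ is a Killing horizon of $T$, and Theorem 1 supplies such a torus unless $K=0$. In that last case the vacuum horizon equations give $A=\frac12\Delta\Gamma$ [7]. Since $A$ is constant, so is $\Gamma$. Then $h=0$, and $\Theta=0$ says that $\gamma_0$ is Ricci-flat.

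**Theorem 3.** *In the setting above, in every dimension $d\ge4$ and for arbitrary angular velocities, $\mathcal H$ is a degenerate Killing horizon. A neighbourhood of $\mathcal H$ admits a nontrivial isometric $U(1)$ action commuting with $T$, except possibly when $T$ is null on $\mathcal H$ and $\Sigma$ is Ricci-flat.*

As in [12], the Killing vectors extend over a simply connected analytic domain of outer communication by Nomizu's theorem [16].

## 6. Discussion

The symmetries that appear unprompted in an NHG are of two kinds. The generators $Y$ and $Z$ are created by the limit, as Stotyn found in SdS. The axial vector $K$ is already present in the bulk. In an analytic solution, the angular momentum conjugate to $K$ is therefore the charge of a true symmetry of the black hole. The energy conjugate to the time $t$ of (2.10) is not, and this distinction matters when near-horizon charges are used to count states.

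Theorem 2 concerns the origin of that time translation. It does not contradict the finite volume between the horizons of (2.10), which equals $2|A|^{-1}\int_\Sigma\Gamma$ per unit $t$. It shows that the unit of $t$ is not supplied by any symmetry of the extremal solution.

Theorem 1 cannot be extended to all isometries of the horizon. The four-dimensional Majumdar–Papapetrou solutions have analytic horizons with round sections [17], but for generic positions of the centres they have no rotational symmetry. They have $K=0$, so the theorem is consistent with them.

Theorem 1 can also be read as a statement about regularity. A stationary distortion that keeps a degenerate Killing horizon, but leaves no Killing vector extending $K$, must destroy analyticity at that horizon. This is a nonlinear result in the same direction as the singular extremal horizons found in [18].

Three questions remain open here. For smooth solutions not covered by the Corollary, I have shown that $K$ is a symmetry to infinite order, but not that it is exact. For $A=0$, Theorem 2 does not exclude Killing vectors transverse to the horizon. Charged matter, non-abelian fields and higher-derivative terms have not been treated. The flux (3.8) is conserved in any Lagrangian theory, so the main issue there is whether the form that replaces (3.7) stays positive.
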